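# A one-equation proof of the comparison theorem for weakly interacting lattice fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acuña Flores, Henheik, Lemm and Toniolo proved that the operator-spreading second moment of weakly interacting lattice fermions is close, in operator norm and uniformly in the volume, to the one-body second moment. We give a short, self-contained proof. After a unitary conjugation, the many-body transport kernel solves the one-body Schrödinger equation on $\mathbb Z^D$ with a small source, so one Duhamel estimate gives the theorem. The proof cites no propagation bound and uses no auxiliary dynamics. A short extra step improves the error from $\varepsilon t^{D+3}$ to $\varepsilon t^3$. We also give a self-contained proof of their second theorem, on the low-density Fermi–Hubbard model.

## 1. Statement and background

### Setting

Let $|\cdot|$ be the $\ell^1$-norm on $\mathbb Z^D$, and let $B_R=\{x:|x|\le R\}$. Let $h$ be a self-adjoint operator on $\ell^2(\mathbb Z^D)$ whose domain contains every $\delta_x$, and put $h_{xy}=\langle\delta_x,h\delta_y\rangle$. Let $U_{xy}=U_{yx}\in\mathbb R$, with $U_{xx}=0$. Assume that for some $R_*,Q_*>0$,

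$$
h_{xy}=U_{xy}=0\quad\text{if }|x-y|>R_*,\qquad \sup_x\sum_{y\ne x}\big(|h_{xy}|+|U_{xy}|\big)\le Q_* .
$$

No bound is imposed on $h_{xx}$. On the fermionic Fock space $\mathcal F$ over a finite set $\Lambda\ni0$, let

$$
H=\sum_{x,y\in\Lambda}h_{xy}a_x^*a_y+\varepsilon\sum_{x,y\in\Lambda}U_{xy}n_xn_y,\qquad \tau_t(A)=e^{itH}Ae^{-itH},
$$

where $n_x=a_x^*a_x$. Write $|A|^2=A^*A$ and $u(t)=e^{ith}\delta_0$. The quantities of interest at time $t$ are

$$
S=\sum_{x\in\Lambda}\big|\{\tau_t(a_0^*),a_x\}\big|^2,\qquad
M=\sum_{x\in\Lambda}|x|^2\big|\{\tau_t(a_0^*),a_x\}\big|^2,\qquad
M_{\rm f}=\sum_{x\in\mathbb Z^D}|x|^2|u_x(t)|^2 .
$$

When $S$ is invertible, put $\bar M=S^{-1/2}MS^{-1/2}$. Scalars are identified with multiples of the identity.

### The known result

Fix $\varepsilon_0>0$. The general comparison theorem [1, Theorem 2.3] gives constants $C,v,R_0$, depending only on $D,R_*,Q_*,\varepsilon_0$, such that

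$$
\|M-M_{\rm f}\|\le C(1+R)^{D+2}\varepsilon t\big[1+\varepsilon t(1+R)^D\big]+C(1+R)^{D+1}(1+t)e^{2vt-R}\tag{1}
$$

whenever $R\ge R_0$, $B_R\subset\Lambda$, $0<\varepsilon<\varepsilon_0$ and $t\ge0$. If the right side is less than $1/2$, it also bounds $\|\bar M-M_{\rm f}\|$.

The proof in [1] is the only one I know of. It makes three Duhamel comparisons:

$$
\text{interacting on }\Lambda\ \to\ \text{interacting on }B_R\ \to\ \text{free on }B_R\ \to\ \text{free on }\mathbb Z^D .
$$

The first invokes the fermionic Lieb–Robinson theorem of Nachtergaele, Sims and Young [2] for a time-dependent Hamiltonian in the interaction picture. The third invokes a separate one-body propagation bound. The localization argument is then repeated for $S$.

### What is new

**Theorem 1.** *There are $C,v>0$, depending only on $D,R_*,Q_*,\varepsilon_0$, with the following property. Let $R\ge0$, $B_R\subset\Lambda$, $0\le\varepsilon\le\varepsilon_0$ and $t\ge0$. Put*

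$$
\lambda=\varepsilon t(1+R)^{D/2},\qquad \eta=C(1+R)^2\lambda(1+\lambda)+Ce^{2vt-R}.
$$

*Then $\|M-M_{\rm f}\|\le\eta$ and $\|S-1\|\le\eta$. If $\eta<1/2$, then $S$ is invertible and $\|\bar M-M_{\rm f}\|\le\eta$.*

Since $\eta$ is at most the right side of (1), this contains both assertions of [1, Theorem 2.3].

The main contribution is the proof. We move the time evolution from $a_0^*$ to $a_x$ and apply the resulting anticommutator to a Fock vector. This produces a one-particle wave function with values in $\mathcal F$. It solves the Schrödinger equation for $h$ on all of $\mathbb Z^D$, with one source term that accounts for both the interaction and the boundary of $\Lambda$. Taking norms in this equation gives the light cone, and solving it gives the comparison. The inputs are the anticommutation relations, an elementary induction and the unitarity of $e^{ith}$.

Section 2 contains the entire proof. Sections 3 and 4 are supplements, treating the sharper rate and the Hubbard theorem [1, Theorem 3.2].

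**Credit.** The iteration in Lemma 2 is the classical one behind the Lieb–Robinson bound [3]. Closed inequalities for the anticommutators of evolved fields, as in Step 2, were used by Wang and Hazzard [4, Section II C]. Gebert, Nachtergaele, Reschke and Sims [5] used such inequalities in the continuum, where they also compare interacting and free anticommutators. Removing on-site terms by a rotation is a standard device; see [6]. What makes the present proof short is that the whole kernel is compared with $u$ at once, in the Hilbert space $\ell^2(\mathbb Z^D;\mathcal F)$.

## 2. Proof of Theorem 1

Below, $C$ denotes constants depending only on the parameters allowed in the theorem. Put $r=\max\{1,\lceil R_*\rceil\}$. For a function $g$ on $\mathbb Z^D$, write $\hat g_x=\max_{|y-x|\le r}g_y$.

**Lemma 2.** *Let $X\subset\mathbb Z^D$ be nonempty and $K>0$. Let $g_x:[0,\infty)\to[0,2]$, $x\in\mathbb Z^D$, be continuous functions with $g_x(t)\le K\int_0^t\hat g_x(s)\,ds$ for all $x\notin X$. Then, with $v=Ke^{2r}$,*

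$$
\hat g_x(t)\le 2e^{4r}e^{vt-2\operatorname{dist}(x,X)}\qquad\text{for all }x\in\mathbb Z^D .
$$

*Proof.* By induction on $k\ge0$, we have $g_y(t)\le2(Kt)^k/k!$ whenever $\operatorname{dist}(y,X)\ge kr$. Moreover $(Kt)^k/k!=e^{-2rk}(vt)^k/k!\le e^{vt-2rk}$. For $|y-x|\le r$, take $k=\lfloor\operatorname{dist}(y,X)/r\rfloor$, so that $rk\ge\operatorname{dist}(x,X)-2r$. ∎

### Step 1. The equation

For $x\in\Lambda$ let $b_x(t)=\tau_{-t}(a_x)$. The anticommutation relations give

$$
-i\dot b_x=\tau_{-t}([a_x,H])=\sum_{y\in\Lambda}h_{xy}b_y+2\varepsilon\sum_{y\in\Lambda}U_{xy}\,b_y^*b_yb_x .
$$

For $c=a_0^*$ or $c=a_0$, put $G^c_x=\{c,b_x\}$ if $x\in\Lambda$, and $G^c_x=0$ otherwise. Then for every $x\in\mathbb Z^D$,

$$
-i\dot G^c_x=\sum_{y\in\mathbb Z^D}h_{xy}G^c_y+E^c_x,\qquad
E^c_x=\begin{cases}2\varepsilon\sum_{y\in\Lambda}U_{xy}\{c,b_y^*b_yb_x\},&x\in\Lambda,\\[2pt] -\sum_{y\in\Lambda}h_{xy}G^c_y,&x\notin\Lambda.\end{cases}\tag{2}
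$$

We omit the superscript when $c=a_0^*$. Thus

$$
G_x(t)=\tau_{-t}\big(\{\tau_t(a_0^*),a_x\}\big),\qquad G_x(0)=\delta_{x0}=u_x(0).
$$

The function $u$ solves (2) with zero source.

### Step 2. The source is small

Let $g_x=\max\{\|G_x\|,\|G_x^{a_0}\|,|u_x|\}\le2$. We have the identity

$$
\{c,ABF\}=\{c,A\}BF-A\{c,B\}F+AB\{c,F\},
$$

and also $\|b_y\|=1$ and $\|\{c,b_y^*\}\|=\|\{c^*,b_y\}\|\le g_y$. Therefore

$$
\|E_x^c\|\le6\varepsilon Q_*\hat g_x\quad(x\in\Lambda),\qquad \|E_x^c\|\le Q_*\hat g_x\quad(x\notin\Lambda).\tag{3}
$$

For $x\ne0$ we have $g_x(0)=0$. Multiply (2) and the equation for $u_x$ by the integrating factor $e^{-ith_{xx}}$, which removes the diagonal term. Integrating and taking norms gives

$$
g_x(t)\le(2+6\varepsilon_0)Q_*\int_0^t\hat g_x(s)\,ds\qquad(x\neq0).
$$

Lemma 2 now yields

$$
g_x(t)\le\hat g_x(t)\le Ce^{vt-2|x|}.\tag{4}
$$

In (3), use $\hat g_x\le2$ on $B_R\subset\Lambda$ and use (4) outside $B_R$. Since $\sum_xe^{-|x|}<\infty$, we get

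$$
\sum_{|x|\le R}\|E^c_x(s)\|^2\le C\varepsilon^2(1+R)^D,\qquad \sum_{|x|>R}\|E^c_x(s)\|^2\le Ce^{2vs-3R}.\tag{5}
$$

### Step 3. Duhamel's formula

For a unit vector $\psi\in\mathcal F$, regard $G\psi=(G_x\psi)_x$ as a vector in $\ell^2(\mathbb Z^D;\mathcal F)=\ell^2(\mathbb Z^D)\otimes\mathcal F$, with $h$ acting on the first factor. This vector is supported in the fixed finite set $\Lambda$, so it lies in the domain of $h$. By (2),

$$
\frac{d}{ds}\,e^{-ish}G(s)\psi=ie^{-ish}E(s)\psi .
$$

Unitarity and (5) give

$$
d:=\sup_{\|\psi\|=1}\|G(t)\psi-u(t)\otimes\psi\|\le\int_0^t\Big(\sum_x\|E_x(s)\|^2\Big)^{1/2}ds\le C\big(\lambda+e^{vt-3R/2}\big).\tag{6}
$$

### Step 4. The moments

Let $w$ be a weight with $0\le w_x\le L$. The vector $G\psi$ is within $d$ of the unit vector $u\otimes\psi$. So the quadratic form of $w$ takes values on these two vectors that differ by at most $Ld(2+d)$. The norm of a self-adjoint operator is the supremum of the moduli of its expectations, and hence

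$$
\Big\|\sum_xw_x|G_x|^2-\sum_xw_x|u_x|^2\Big\|\le Ld(2+d).\tag{7}
$$

Put

$$
m=\sum_{|x|\le R}|x|^2|u_x|^2\le R^2,\qquad \beta=(1+R)^2d(2+d),\qquad \theta=\sum_{|x|>R}|x|^2g_x^2 .
$$

By (4), $\theta\le Ce^{2vt-R}$. By (6) and $(1+R)^2e^{-R/2}\le C$,

$$
\beta\le C(1+R)^2\lambda(1+\lambda)+Ce^{2vt-R}.
$$

Fix the constant in the theorem so that $4(\beta+\theta)\le\eta$.

We have $\tau_{-t}(S)=\sum_x|G_x|^2$ and $\tau_{-t}(M)=\sum_x|x|^2|G_x|^2$, and $\tau_{-t}$ preserves norms and scalars. Apply (7) with $w_x=1$ and with $w_x=|x|^2\mathbf 1_{B_R}(x)$. The tails of both second moments are at most $\theta$, so

$$
(1+R)^2\|S-1\|\le\beta,\qquad \|M-m\|\le\beta+\theta,\qquad |M_{\rm f}-m|\le\theta .
$$

This gives $\|S-1\|\le\eta$ and $\|M-M_{\rm f}\|\le\eta$.

If $\eta<1/2$, then $S\ge1/2$, and

$$
\bar M-m=S^{-1/2}\big[(M-m)-m(S-1)\big]S^{-1/2}.
$$

Hence $\|\bar M-M_{\rm f}\|\le2(2\beta+\theta)+\theta\le\eta$. ∎

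## 3. A sharper rate

Inside $B_R$ we used only the trivial bound $g_x\le2$. Feeding the comparison back into this estimate removes the volume factor.

**Proposition 3.** *If $\lambda\le1$, then Theorem 1 holds with $\eta=C\varepsilon t(1+R)^2+Ce^{2vt-R}$.*

*Proof.* Let $f(s)$ be the supremum, over unit vectors $\psi$, of

$$
\max\big\{\|G(s)\psi-u(s)\otimes\psi\|,\ \|G^{a_0}(s)\psi\|\big\}.
$$

Looking at a single coordinate shows that $g_y\le|u_y|+f$. Thus $\hat g_x\le f+\sum_{|z|\le r}|u_{x+z}|$. Since $\|u\|_2=1$, (3) gives

$$
\Big(\sum_{|x|\le R}\|E_x^c\|^2\Big)^{1/2}\le C\varepsilon\big(1+(1+R)^{D/2}f\big).
$$

Step 3 applies also to $G^{a_0}$, whose initial value is zero. Using the last bound in place of the first half of (5), we obtain, for $0\le s\le t$,

$$
f(s)\le C\big(\varepsilon t+e^{vt-3R/2}\big)+C\varepsilon(1+R)^{D/2}\int_0^sf(s')\,ds' .
$$

Grönwall's inequality gives $d\le f(t)\le Ce^{C\lambda}(\varepsilon t+e^{vt-3R/2})$. As $\varepsilon t\le\lambda\le1$, it follows that $\beta\le C\varepsilon t(1+R)^2+Ce^{2vt-R}$. The rest of Step 4 is unchanged. ∎

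For example, take $R=(2v+1)t$ and assume $B_R\subset\Lambda$. Then, for a suitable constant $c_0>0$,

$$
\|M-M_{\rm f}\|\le C\big(\varepsilon t^3+e^{-t}\big)\qquad\text{for }1\le t\le c_0\,\varepsilon^{-2/(D+2)} .
$$

For $D\ge2$, the error is therefore small compared with the diffusive scale $t$ when $1\ll t\ll\varepsilon^{-2/(D+2)}$. The bound (1) gives this when $1\ll t\ll\varepsilon^{-1/(D+2)}$.

## 4. The low-density Hubbard theorem

Lemma 2 also supplies all the locality needed for the second theorem of [1]. The projection argument below is that of [1, Lemma 3.5]. We replace the appeal to [2] by a direct proof and use one region for all the observables.

Consider spin-$\frac12$ fermions on a finite set $\Lambda\subset\mathbb Z^D$, with

$$
H^U=T+\sum_{x\in\Lambda}V_x,\qquad T=\sum_{\sigma=\uparrow,\downarrow}\sum_{x,y\in\Lambda}J_{xy,\sigma}a^*_{x\sigma}a_{y\sigma},\qquad V_x=U_xn_{x\uparrow}n_{x\downarrow}.
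$$

The $U_x$ are arbitrary real numbers. The matrices $(J_{xy,\sigma})_{x,y}$ are Hermitian, vanish for $|x-y|>R_*$, and satisfy $\sum_y|J_{xy,\sigma}|\le Q_*$. Let $\tau^U$ be the dynamics of $H^U$, so that $\tau^0$ is the free dynamics. For $X\subset\Lambda$, let $\mathcal A_X$ be the algebra generated by the creation and annihilation operators in $X$, and let $N_X=\sum_{x\in X}n_{x\downarrow}$.

**Theorem 4.** *There are $C,v>0$, depending only on $D,R_*,Q_*$, with the following property. Let $R\ge1$, and let $\rho$ be a density matrix with $\operatorname{Tr}(\rho N_{\Lambda\cap(x+B_R)})\le\zeta(1+R)^D$ for all $x\in\Lambda$. For $1\le j\le n$, let $t_j\ge0$ and let $A_j\in\mathcal A_{X_j}$ satisfy $\|A_j\|\le1$ and $[A_j,N_{X_j}]=0$. Then*

$$
\Big|\operatorname{Tr}\rho\prod_j\tau^U_{t_j}(A_j)-\operatorname{Tr}\rho\prod_j\tau^0_{t_j}(A_j)\Big|\le\sum_j|X_j|\Big(CQ_*e^{vt_j-R}+2\zeta(1+R)^D\Big).
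$$

By homogeneity, this implies the main bound of [1, Theorem 3.2]. For fixed supports and $t_j\le t$, the choice $R=1+2vt$ gives the error $O(e^{-vt}+\zeta(1+t)^D)$. This tends to zero with $\zeta$ when $t=\zeta^{-\alpha}$ and $0<\alpha<1/D$, which gives the remaining assertions of that theorem.

*Proof.* We may assume that each $X_j$ is nonempty. Let $Z=\{x\in\Lambda:\operatorname{dist}(x,\bigcup_jX_j)\le R\}$. Let $T'$ be the sum of the hopping terms with an endpoint outside $Z$, and let $\tilde\tau^U$ be the dynamics of $H^U-T'$.

*Localization.* We claim that for $(A,X)=(A_j,X_j)$, every $t\ge0$ and every $U$, including $U=0$,

$$
\|\tau^U_t(A)-\tilde\tau^U_t(A)\|\le CQ_*|X|e^{vt-R}.\tag{8}
$$

Write $\tau=\tau^U$. By splitting $A$ into its even and odd parts, we may assume it has definite parity. Let $\Theta$ be the fermion parity operator. Put $B=A$ if $A$ is even and $B=A\Theta$ if $A$ is odd. In both cases $B$ commutes with $\mathcal A_{\{x\}}$ for $x\in\Lambda\setminus X$. Define

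$$
g_x(t)=\sup\big\{\|[B,\tau_{-t}(O)]\|:O\in\mathcal A_{\{x\}},\ \|O\|\le1\big\}\le2
$$

for $x\in\Lambda$, and put $g_x=0$ otherwise.

Fix $x\in\Lambda\setminus X$ and such an $O$. Let $O_s=e^{i(s-t)V_x}Oe^{-i(s-t)V_x}\in\mathcal A_{\{x\}}$. The terms $V_y$ with $y\ne x$ commute with $O_s$, so

$$
\frac{d}{ds}\tau_{-s}(O_s)=-i\tau_{-s}([T,O_s]).
$$

Only hopping terms with an endpoint at $x$ contribute, and their coefficients have total modulus at most $4Q_*$. Each contributes two products of three single-site contractions, located within distance $r$ of $x$. Take the commutator with $B$, use the Leibniz rule and integrate. Since $[B,O_0]=0$, this gives $g_x(t)\le24Q_*\int_0^t\hat g_x(s)\,ds$. Lemma 2, with $K=24Q_*+1$, yields

$$
\hat g_x(t)\le Ce^{vt-2\operatorname{dist}(x,X)}.
$$

The operator $\tau_{-s}(T')$ commutes with the unitary $\Theta$. So by Duhamel's formula and the Leibniz rule, the left side of (8) is at most

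$$
\int_0^t\|[T',\tau_s(A)]\|\,ds=\int_0^t\|[B,\tau_{-s}(T')]\|\,ds\le8Q_*\int_0^t\sum_{x\in\Lambda\setminus Z}\hat g_x(s)\,ds .
$$

Since $\sum_{\operatorname{dist}(x,X)>R}e^{-2\operatorname{dist}(x,X)}\le C|X|e^{-R}$, this proves (8).

*Projection.* The terms $V_x$ with $x\notin Z$ commute with $\mathcal A_Z$. Hence on $\mathcal A_Z$ the dynamics $\tilde\tau^U$ is generated by $H_Z^U=T-T'+\sum_{x\in Z}V_x$. Let $P$ be the orthogonal projection onto $\ker N_Z$. The operators $H^U_Z$, $H^0_Z$ and $A_j$ commute with $N_Z$, hence with $P$, and $H_Z^UP=H_Z^0P$. Therefore

$$
\Delta=\prod_j\tilde\tau^U_{t_j}(A_j)-\prod_j\tilde\tau^0_{t_j}(A_j)
$$

satisfies $\Delta=(1-P)\Delta(1-P)$ and $\|\Delta\|\le2$. It follows that

$$
|\operatorname{Tr}\rho\Delta|\le2\operatorname{Tr}\rho(1-P)\le2\operatorname{Tr}\rho N_Z\le2\zeta(1+R)^D\sum_j|X_j| .
$$

Replacing $\tilde\tau$ by $\tau$ in both products, one factor at a time, and using (8) proves the theorem. ∎
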